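\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Tiling quasi-random $3$-graphs without regularity]{Tiling $3$-partite $3$-graphs in quasi-random hypergraphs without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $3$-graphs $F$ and $H$, an \emph{$F$-factor} in $H$ is a family of copies of $F$ whose vertex sets partition $V(H)$. Ding, Han, Sun, Wang and Zhou proved that if $F$ is $3$-partite and $p>1/8$, then every large $p$-dense quasi-random $3$-graph with linear minimum codegree and order divisible by $|V(F)|$ has an $F$-factor. The constant $1/8$ is best possible. Their proof combines the hypergraph regularity method with lattice-based absorption. We give a short, self-contained proof that uses no regularity lemma of any kind and no lattices. Its main step applies the density condition to sets cut out by three random vertices, and obtains the constant $1/8$ from the inequality $q(1-q)^3\le 27/256$.
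\end{abstract}

\maketitle

\section{Introduction}

A \emph{$3$-graph} $H=(V,E)$ consists of a finite vertex set $V$ and a set $E$ of $3$-element subsets of $V$, called edges. We write $xy$ and $xyz$ for unordered pairs and triples. The \emph{link} $N(v)$ of a vertex $v$ is the set of pairs $S$ with $S\cup\{v\}\in E$. For a pair $S$ and a set $X\subseteq V$, let $\deg(S,X)$ be the number of $x\in X$ with $S\in N(x)$. The \emph{minimum codegree} $\delta_2(H)$ is the least value of $\deg(S,V)$. A $3$-graph $F$ is \emph{$3$-partite} if its vertices can be split into three nonempty classes so that each edge meets all three. An \emph{$F$-factor} in $H$ is a family of copies of $F$ whose vertex sets partition $V$.

\subsection{Quasi-random hypergraphs}
The equivalent descriptions of quasi-random graphs found by Chung, Graham and Wilson~\cite{CGW} lead to several different notions for hypergraphs. We work with the weak notion in which edges are counted only between sets of vertices.

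\begin{defi}
A $3$-graph $H=(V,E)$ on $n$ vertices is \emph{$(p,\mu)$-dense} if for all $A,B,C\subseteq V$, not necessarily disjoint,
\[
e(A,B,C)\ge p|A||B||C|-\mu n^3,
\]
where $e(A,B,C)$ counts the triples $(a,b,c)\in A\times B\times C$ with $abc\in E$.
\end{defi}

\subsection{$F$-factors in quasi-random $3$-graphs}
Lenz and Mubayi~\cite{LM} showed that positive density and positive minimum vertex degree force an $F$-factor when any two edges of $F$ share at most one vertex. They also constructed $(1/8,o(1))$-dense $3$-graphs with linear minimum codegree and no $K_{2,2,2}$-factor, where $K_{2,2,2}$ is the complete $3$-partite $3$-graph with classes of size two. Ding, Han, Sun, Wang and Zhou proved that there is no such example of larger density.

\begin{thm}[{\cite[Theorem 1.7]{DHSWZ}}]\label{main}
For all $0<\eps,\alpha<1$ and every $3$-partite $3$-graph $F$ on $f$ vertices, there are $\mu>0$ and $n_0$ with the following property. Every $(\frac18+\eps,\mu)$-dense $3$-graph $H$ on $n\ge n_0$ vertices with $f\mid n$ and $\delta_2(H)\ge\alpha n$ has an $F$-factor.
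\end{thm}

The proof in~\cite{DHSWZ} uses the regularity and counting lemmas for $3$-graphs to find a certain vector in a lattice. It then applies the lattice-based absorption method of Han~\cite{Han}, which requires further lemmas that partition the vertices into closed classes and merge those classes. The proof given here needs only convexity and the inequalities of Markov and Chernoff.

It is convenient to prove a slightly more general statement. For $v\in V$ and $X\subseteq V$, put
\[
t(v,X):=\sum_{S\in N(v)}\deg(S,X).
\]

\begin{thm}\label{general}
Theorem~\ref{main} remains true if the condition $\delta_2(H)\ge\alpha n$ is replaced by
\begin{equation}\label{eq:degree}
t(v,V)\ge\alpha n^3\quad\text{for every }v\in V.
\end{equation}
\end{thm}

If $\delta_2(H)\ge\alpha n$, then $|N(v)|\ge\alpha n(n-1)/2$, and so $t(v,V)\ge\alpha^2n^3/4$ for every $v$. Thus Theorem~\ref{general}, applied with $\alpha^2/4$ in place of $\alpha$, implies Theorem~\ref{main}. The extra generality is not the point of this paper, since the argument in~\cite{DHSWZ} also uses the codegree only to cover each vertex by many copies of $F$.

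\subsection{Related work}
We know of no proof of Theorem~\ref{main} other than the original one. Sun~\cite{Sun} proved an analogue for $k$-partite host $k$-graphs. There the threshold is $1/2$, so the required links intersect by the pigeonhole principle. For tight Hamilton cycles in quasi-random hypergraphs, Lin, Wang and Zhou~\cite{LWZ} estimate the densities of shadows using graph regularity. Ara\'ujo, Piga and Schacht~\cite{APS}, under a stronger density condition, use hypergraph regularity to show that two shadows intersect. Lemma~\ref{shadow} below is an estimate of this kind with a direct proof. Regularity has been removed from related arguments about hereditarily quasi-random graphs by Conlon, Fox and Sudakov~\cite{CFS} and by Reiher and Schacht~\cite{RS}.

Several of our ingredients are borrowed. The red--blue coloring in Lemma~\ref{cut} is modeled on the construction in~\cite{LM}, and the cells of a regular partition are colored in a similar way in~\cite[Lemma 6.2]{DHSWZ}. The use of a few random neighborhoods is in the spirit of dependent random choice~\cite{FS}. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Our exchanges are a variant of the reachable sets of Lo and Markstr\"om~\cite{LoM}, and our absorbers are built like theirs. Replacing a single vertex by means of supersaturation is also standard; see~\cite{LoM,Sun}. What is new is the proof of Lemma~\ref{shadow}, and its use through Lemma~\ref{cut} to reach every vertex by a simple expansion argument.

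\subsection*{Organization}
Section~\ref{ideas} outlines the argument. Section~\ref{tools} contains the counting tools, including the lemma in which the constant $1/8$ appears. We prove an absorbing lemma in Section~\ref{absorbing} and deduce Theorem~\ref{general} in Section~\ref{proof}. Section~\ref{remarks} has some closing comments.

\section{Proof ideas}\label{ideas}

Up to renaming colors, the example of Lenz and Mubayi is as follows. Split $V$ into sets $X$ and $Y$ of about equal size, and color the pairs red or blue uniformly at random. Take as edges the triples with the following property:
\begin{itemize}
\item[$(\star)$] each pair in the triple is red if and only if the remaining vertex lies in $X$.
\end{itemize}
Each triple is an edge with probability $1/8$. Vertices of $X$ have red links and vertices of $Y$ have blue links. Hence every copy of $K_{2,2,2}$ meets $X$ in an even number of vertices, and there is no factor when $|X|$ is odd.

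We show that if $X$ and $Y$ are both large, then no coloring makes the triples satisfying $(\star)$ quasi-random with density above $1/8$. The key fact is that the edges in $X\times X\times Z$ project onto more than half of $X\times X$ or more than half of $X\times Z$ (Lemma~\ref{shadow}). Applying it with $Z=Y$ and then with $Z=X$ gives a contradiction.

It follows that, for every partition into two large sets, many pairs have many neighbors on both sides. So if $X$ is any large proper subset of $V$, then many vertices outside $X$ can take the place of a vertex of $X$ in a copy of $F$. After boundedly many such steps every vertex can be traded for a vertex of $X$. This yields absorbers, and a greedy tiling completes the proof.

\section{Tools}\label{tools}

Fix $\eps$, $\alpha$ and $F$ as in Theorem~\ref{general}. By decreasing $\eps$ and adding edges to $F$, we may assume that $\eps\le 1/8$ and that $F$ is complete $3$-partite. Let its classes be $F_1,F_2,F_3$, of sizes $f_1,f_2,f_3$. Put
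\[
p:=\frac18+\eps,\qquad \zeta:=\min\Big\{\alpha,\frac1{3f}\Big\},\qquad \xi:=\frac{\eps^2\zeta^3}{1120}.
\]
Throughout, $H=(V,E)$ is a $3$-graph on $n$ vertices. A \emph{tile} is the vertex set of a copy of $F$ in $H$. A set is \emph{tileable} if it can be partitioned into tiles; in particular, the empty set is tileable.

\subsection{Supersaturation}
We include the short proof of the following classical fact~\cite{Erdos,ES}.

\begin{prop}\label{super}
Let $\tau>0$, and let $n$ be large in terms of $\tau$ and $F$. If $T\subseteq V^3$ and $|T|\ge\tau n^3$, then at least $\frac12\tau^{f_1f_2f_3}n^f$ injections $\varphi\colon V(F)\to V$ satisfy $\varphi(F_1)\times\varphi(F_2)\times\varphi(F_3)\subseteq T$.
\end{prop}

\begin{proof}
Suppose that a set $G\subseteq A\times B$ has density $\sigma$. By convexity of $x\mapsto x^k$, the tuples $(a_1,\dots,a_k,b)$ with $(a_i,b)\in G$ for all $i$ have density at least $\sigma^k$ in $A^k\times B$. Apply this to the three coordinates of $T$ in turn, with $k=f_1,f_2,f_3$. We obtain at least $\tau^{f_1f_2f_3}n^f$ maps $\varphi$ with the required inclusion. At most $f^2n^{f-1}$ of them are not injective.
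\end{proof}

\begin{cor}\label{tiles}
For every $\theta>0$ there is $c=c(\theta,F)>0$ such that, if $n$ is large and $H$ is $(p,\theta^3/16)$-dense, then every set $Z$ of at least $\theta n$ vertices contains at least $cn^f$ tiles.
\end{cor}

\begin{proof}
We have $e(Z,Z,Z)\ge\theta^3n^3/16$. Apply Proposition~\ref{super} to the triples counted by $e(Z,Z,Z)$.
\end{proof}

\subsection{Shadows and bipartitions}
The next lemma is the only place where the value $1/8$ matters.

\begin{lemma}[Shadow Lemma]\label{shadow}
Let $H$ be $(p,7\xi)$-dense, and let $X,Z\subseteq V$ be sets of size at least $\zeta n$, not necessarily disjoint. Suppose that $P\subseteq X\times X$ and $Q\subseteq X\times Z$ satisfy
\[
(x,y)\in P\quad\text{and}\quad (x,z),(y,z)\in Q\qquad\text{whenever $x,y\in X$, $z\in Z$ and $xyz\in E$.}
\]
If $|Q|\le\frac12|X||Z|$, then $|P|>\frac12|X|^2$.
\end{lemma}

\begin{proof}
For $z\in Z$ let $L_z:=\{x\in X:(x,z)\in Q\}$, and let $Z'$ be the set of $z\in Z$ with $|L_z|\le(1+\eps)|X|/2$. By Markov's inequality, $|Z'|\ge\frac{\eps}{1+\eps}|Z|\ge\eps\zeta n/2$. For $(x,y)\in X^2$, let $q(x,y)$ be the proportion of $z\in Z'$ with $x,y\in L_z$. The average of $q$ over $X^2$ equals the average of $|L_z|^2/|X|^2$ over $Z'$, which is at most $(1+\eps)^2/4\le(1+3\eps)/4$. So the average of $1-q$ is at least $\frac34(1-\eps)$, and convexity gives
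\begin{equation}\label{eq:jensen}
\sum_{(x,y)\in X^2}\big(1-q(x,y)\big)^3\ge\frac{27}{64}(1-3\eps)|X|^2.
\end{equation}

Choose $z_1,z_2,z_3\in Z'$ uniformly and independently, and let $D$ be the set of pairs in $X^2$ that lie in none of the three sets $L_{z_i}\times L_{z_i}$. A pair $(x,y)$ belongs to $D$ with probability $(1-q(x,y))^3$. Moreover, $D$ is the disjoint union of the eight products $A_I\times B_I$ with $I\subseteq\{1,2,3\}$, where
\[
A_I:=\big\{x\in X:\{i:x\in L_{z_i}\}=I\big\},\qquad B_I:=X\setminus\bigcup_{i\in I}L_{z_i}.
\]
The number of $z\in Z'$ with $xyz\in E$ is at most $q(x,y)|Z'|$, and it is zero unless $(x,y)\in P$. Hence the density condition yields
\[
|Z'|\sum_{(x,y)\in D\cap P}q(x,y)\ \ge\ \sum_I e(A_I,B_I,Z')\ \ge\ p|D||Z'|-56\xi n^3.
\]
Divide by $|Z'|$ and take expectations. Since $56\xi n^3/|Z'|\le112\xi n^2/(\eps\zeta)\le\eps|X|^2/10$, we get
\[
\sum_{(x,y)\in P}q(x,y)\big(1-q(x,y)\big)^3\ \ge\ p\sum_{(x,y)\in X^2}\big(1-q(x,y)\big)^3-\frac{\eps}{10}|X|^2.
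\]
The maximum of $q(1-q)^3$ on $[0,1]$ is $27/256$, attained at $q=1/4$. So the left side is at most $\frac{27}{256}|P|$. Using~\eqref{eq:jensen}, $256/270<1$ and $\eps\le1/8$, we conclude that
\[
\frac{|P|}{|X|^2}>4p(1-3\eps)-\eps=\frac12+\frac32\eps-12\eps^2\ge\frac12.\qedhere
\]
\end{proof}

\begin{lemma}\label{cut}
Let $H$ be $(p,\xi)$-dense, and let $\{X,Y\}$ be a partition of $V$ with $|X|,|Y|\ge\zeta n$. Then
\[
\sum_S\deg(S,X)\deg(S,Y)\ge2\xi^2n^4,
\]
where the sum is over all unordered pairs $S$ of vertices.
\end{lemma}

\begin{proof}
Suppose not. Color a pair $S$ red if $\deg(S,X)\ge\deg(S,Y)$, and blue otherwise. Delete all edges that violate $(\star)$. By the Cauchy--Schwarz inequality, the number of deleted edges is at most
\[
\sum_S\min\{\deg(S,X),\deg(S,Y)\}\le\bigg(\binom n2\sum_S\deg(S,X)\deg(S,Y)\bigg)^{1/2}\le\xi n^3.
\]
An edge contributes at most $6$ to any $e(A,B,C)$, so the remaining $3$-graph $H'$ is $(p,7\xi)$-dense. Property $(\star)$ is preserved when we swap both $X$ with $Y$ and red with blue. We may therefore assume that at most half of the pairs in $X\times Y$ are red.

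In an edge $xx'y$ of $H'$ with $x,x'\in X$ and $y\in Y$, the pair $xx'$ is blue, while $xy$ and $x'y$ are red. Apply Lemma~\ref{shadow} to $H'$ with $Z=Y$, taking for $P$ the blue pairs in $X\times X$ and for $Q$ the red pairs in $X\times Y$. It shows that more than half of $X\times X$ is blue, so less than half is red.

In an edge of $H'$ inside $X$, all three pairs are red. Apply Lemma~\ref{shadow} to $H'$ with $Z=X$, taking for both $P$ and $Q$ the red pairs in $X\times X$. It shows that more than half of $X\times X$ is red, a contradiction.
\end{proof}

\section{Absorbing lemma}\label{absorbing}

In this section $H$ is $(p,\xi)$-dense and satisfies~\eqref{eq:degree}, and $n$ is sufficiently large. All constants, including those implicit in $O(\cdot)$ and $\Omega(\cdot)$, depend only on $\eps$, $\alpha$ and $F$. As $\xi\le1/128$, Corollary~\ref{tiles} shows that every set of at least $n/2$ vertices contains $\Omega(n^f)$ tiles.

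\begin{lemma}[Absorbing Lemma]\label{absorb}
There is a constant $\gamma>0$ for which $H$ has a tileable set $W$ with the following property. If $U\subseteq V\setminus W$ satisfies $|U|\le\gamma n$ and $f\mid |U|$, then $W\cup U$ is tileable.
\end{lemma}

For $i\ge0$, an \emph{$i$-exchange} for a vertex $v$ is a pair $(A,x)$, where $A\subseteq V\setminus\{v\}$ has $if$ elements, $x\in A\cup\{v\}$, and both $A$ and $(A\cup\{v\})\setminus\{x\}$ are tileable. We say that the exchange \emph{ends at} $x$. Put $\eta:=\xi^2$ and $\ell:=\lceil1/\eta\rceil$.

\begin{lemma}\label{exchange}
There is a constant $c>0$ such that, for every $X\subseteq V$ with $|X|\ge\zeta n$, every vertex has at least $cn^{\ell f}$ $\ell$-exchanges ending in $X$.
\end{lemma}

\begin{proof}
Define $X_0:=X$ and $X_{i+1}:=X_i\cup\{v\in V:t(v,X_i)\ge\eta n^3\}$. We first show that $X_\ell=V$. Let $Y:=V\setminus X_i$. If $|Y|<\zeta n$, then by~\eqref{eq:degree} every vertex $v$ satisfies
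\[
t(v,X_i)\ge\alpha n^3-\binom n2|Y|\ge\frac{\alpha}2n^3\ge\eta n^3,
\]
so $X_{i+1}=V$. Otherwise Lemma~\ref{cut} gives
\[
\sum_{y\in Y}t(y,X_i)=\sum_S\deg(S,X_i)\deg(S,Y)\ge2\eta n^4.
\]
Each term on the left is at most $n^3$, and the terms below $\eta n^3$ sum to at most $\eta n^4$. Thus $|X_{i+1}|\ge|X_i|+\eta n$. This cannot happen $\ell$ times, so $X_\ell=V$.

Next, every $v\in X_{i+1}$ has $\Omega(n^f)$ $1$-exchanges $(K,w)$ with $w\in X_i$. If $v\in X_i$, take $w=v$ and any tile $K$ avoiding $v$. If $v\notin X_i$, apply Proposition~\ref{super} to
\[
T:=\{(a,b,w)\in V\times V\times X_i: ab\in N(v)\cap N(w)\},
\]
which has $2t(v,X_i)\ge\eta n^3$ elements. No triple of $T$ contains $v$, so the image $K$ of each resulting injection $\varphi$ is a tile avoiding $v$. Any vertex $w\in\varphi(F_3)$ lies in $X_i$. Replacing $w$ by $v$ gives another tile, because all pairs between $\varphi(F_1)$ and $\varphi(F_2)$ lie in $N(v)$.

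We now prove by induction on $i\le\ell$ that every $v\in X_i$ has $\Omega(n^{if})$ $i$-exchanges ending in $X$. For $i=0$ take $(\emptyset,v)$. Given $v\in X_{i+1}$, choose a $1$-exchange $(K,w)$ for $v$ with $w\in X_i$. Then choose an $i$-exchange $(A,x)$ for $w$ with $x\in X$ and $A\cap(K\cup\{v\})=\emptyset$. The last requirement excludes only $O(n^{if-1})$ of the $\Omega(n^{if})$ candidates. The set $K\cup A$ is tileable, and so is
\[
(K\cup A\cup\{v\})\setminus\{x\}=\big((K\cup\{v\})\setminus\{w\}\big)\ \dot\cup\ \big((A\cup\{w\})\setminus\{x\}\big).
\]
Hence $(K\cup A,x)$ is an $(i+1)$-exchange for $v$. There are $\Omega(n^{(i+1)f})$ choices, and each exchange arises from $O(1)$ of them. This completes the induction, and the case $i=\ell$ is the lemma.
\end{proof}

Let $m:=\ell f^2$. An \emph{absorber} for an $f$-set $R\subseteq V$ is an $m$-set $A\subseteq V\setminus R$ such that both $A$ and $A\cup R$ are tileable.

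\begin{lemma}\label{many}
There is a constant $\beta>0$ such that every $f$-set has at least $\beta\binom nm$ absorbers.
\end{lemma}

\begin{proof}
Let $R=\{v_1,\dots,v_f\}$, and let $c$ be given by Lemma~\ref{exchange}. Let $B_j$ be the set of vertices $x$ such that fewer than $cn^{\ell f-1}$ $\ell$-exchanges for $v_j$ end at $x$. Fewer than $cn^{\ell f}$ such exchanges end in $B_j$, so Lemma~\ref{exchange} gives $|B_j|<\zeta n\le n/(3f)$. At least $n/2$ vertices therefore lie outside $R\cup B_1\cup\dots\cup B_f$, and we can choose a tile $K=\{x_1,\dots,x_f\}$ among them in $\Omega(n^f)$ ways.

For $j=1,\dots,f$ in turn, choose an $\ell$-exchange $(A_j,x_j)$ for $v_j$ such that $A_j\setminus\{x_j\}$ avoids $R\cup K\cup A_1\cup\dots\cup A_{j-1}$. Since $x_j\ne v_j$, we have $x_j\in A_j$, so there are at least $cn^{\ell f-1}-O(n^{\ell f-2})$ choices each time. The sets $A_j$ are disjoint and tileable, and their union $A$ is an $m$-set avoiding $R$. Also, $A\cup R$ is the disjoint union of $K$ and the tileable sets $(A_j\cup\{v_j\})\setminus\{x_j\}$. So $A$ is an absorber for $R$. We made $\Omega(n^{f+f(\ell f-1)})=\Omega(n^m)$ choices in all, and each $A$ arises from $O(1)$ of them.
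\end{proof}

\begin{proof}[Proof of Lemma~\ref{absorb}]
Let $s:=\lfloor\beta n/(8m^2)\rfloor$, and choose $m$-sets $A_1,\dots,A_s\subseteq V$ uniformly and independently. By Chernoff's inequality~\cite[Theorem 2.1]{JLR}, a binomial variable with mean $\lambda$ is below $\lambda/2$ with probability at most $e^{-\lambda/8}$. Hence, with probability at least $1-n^fe^{-\beta s/8}=1-o(1)$, every $f$-set has $A_j$ as an absorber for at least $\beta s/2$ indices $j$.

Two of the chosen sets meet with probability at most $m^2/n$. So the expected number of $j$ for which $A_j$ meets another chosen set is at most $s^2m^2/n\le\beta s/8$. By Markov's inequality, this number is at most $\beta s/4$ with probability at least $1/2$.

Fix an outcome in which both events occur. Discard each $A_j$ that meets another chosen set or is not tileable, and let $W$ be the union of the rest. The remaining sets are disjoint and tileable, and they include at least $\beta s/4\ge\gamma n$ absorbers for every $f$-set, where $\gamma:=\beta^2/(40m^2)$. Given $U$ as in the statement, split it into $f$-sets and greedily assign distinct absorbers to them. Each $f$-set is tileable together with its absorber, and the unused sets $A_j$ are tileable on their own. Thus $W\cup U$ is tileable.
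\end{proof}

\section{Proof of Theorem~\ref{general}}\label{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $\gamma$ from Lemma~\ref{absorb}, let $\mu:=\min\{\xi,\gamma^3/16\}$, and let $n$ be a large multiple of $f$. Suppose that $H$ is $(p,\mu)$-dense and satisfies~\eqref{eq:degree}. Let $W$ be the set given by Lemma~\ref{absorb}. Choose a maximal family of disjoint tiles in $V\setminus W$, and let $U$ be the set of vertices of $V\setminus W$ that it misses. Since $U$ contains no tile, Corollary~\ref{tiles} gives $|U|<\gamma n$. Since $f$ divides both $n$ and $|W|$, it divides $|U|$. Therefore $W\cup U$ is tileable, and $H$ has an $F$-factor.
\end{proof}

\section{Concluding Remarks}\label{remarks}

We have reproved the $1/8$ theorem of~\cite{DHSWZ} for all $3$-partite $3$-graphs $F$ and all $\eps,\alpha>0$. That paper also determines which $3$-partite $F$ have factors at every positive density, and it contains results for $k$-graphs. We have not revisited those results.

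The proof gives a reasonable bound on $\mu$. For fixed $F$, the numbers $1/\xi$ and $\ell$ are polynomial in $1/\eps$ and $1/\alpha$, and each of the $\ell$ induction steps in Lemma~\ref{exchange} loses a factor polynomial in $\ell$. Hence $\log(1/\mu)$ is bounded by a polynomial in $1/\eps$ and $1/\alpha$. The estimates of Section~\ref{tools} are themselves polynomial, which suggests the following question.

\begin{prob}
For fixed $F$, does Theorem~\ref{main} hold with $1/\mu$ bounded by a polynomial in $1/\eps$ and $1/\alpha$?
\end{prob}

\end{document}
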